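# Existence threshold and phase selection for Floquet breathers in a modulated nonlinear lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the modulated cantilever array in which Kimura, Archilla, Doi and Sánchez-Morcillo found Floquet breathers numerically and showed that commensurability of the frequencies is necessary. For periods that do not resonate with the modulated phonon band, we prove a necessary and sufficient condition: an exponentially localized breather exists exactly when its frequency exceeds the large-amplitude frequency of one cantilever. The theorem holds for time and space-time modulation, every rational frequency ratio and every coupling, and it needs no small parameter. The ground-state breather is always unstable or degenerate. At weak coupling and weak modulation, every nonresonant rational ratio also has a spectrally stable breather. When the modulation frequency is $2k$ times the breather frequency, the in-phase breather is stable exactly for odd $k$, at any amplitude. For period doubling, the phase selection is proved for every modulation depth below one.

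**A lattice with periodically varying stiffness can hold localized vibrations locked to the modulation. We determine when they exist in an array of magnetically driven cantilevers, in a range that includes its physical parameters. We also show that a seemingly irregular sequence of stable and unstable resonances follows an alternating rule.**

## I. Introduction

Discrete breathers are time-periodic, spatially localized vibrations of nonlinear lattices. In autonomous Klein–Gordon lattices, their existence at weak coupling was proved by MacKay and Aubry [2], and their linear stability was analyzed in Refs. [3,4].

Kimura et al. [1] considered cantilevers whose on-site potential is modulated at frequency $\Omega$. They showed that the breather frequency $\omega_b$ must be commensurate with $\Omega$. They computed many breathers on finite lattices with pure time modulation, and observed that in-phase and in-quadrature breathers often have opposite stability. For $\Omega=n_T\omega_b$ with $n_T\le10$, they reported instability at $n_T=3,4,8$ and identified no rule. Their existence and stability results are numerical.

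The closest analytical results concern other situations. Chong, Pelinovsky and Schneider [5] constructed solutions of finite time-periodic chains that are localized in time, up to small tails. Hennig [6] treated driven dissipative Schrödinger lattices. Parametrically driven Schrödinger equations [7–9] describe phase selection at $\Omega=2\omega_b$ in a small-amplitude approximation. We know of no earlier existence theorem for Floquet breathers of an undamped Klein–Gordon lattice at arbitrary coupling.

Our existence proof adapts variational methods developed for gap solitons with saturable nonlinearity [10,11]. It uses saddle-point reduction [12], the ray inequality of Szulkin and Weth [13], and Jeanjean's boundedness argument [14]. The instability of ground states is an infinite-lattice version of the parity principle behind Hill's formula [15]. The weak-modulation analysis uses the subharmonic Melnikov method [16] and the effective action of Ref. [17]. The sign of the Melnikov coefficients at all amplitudes comes from a conformal mapping.

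Section II gives the model and Sec. III the nonresonance condition. Section IV treats existence, Sec. V stability, and Sec. VI concludes. The longer proofs are in four appendices. We report no numerical simulations.

## II. Physical system and dynamical equations

On the infinite lattice, the scaled equations of Ref. [1] are

$$\ddot u_n+\omega_1^2u_n+a_n(t)V'(u_n)=\kappa(\Delta u)_n,\qquad n\in\mathbb Z,\tag{1}$$

where $(\Delta u)_n=u_{n+1}-2u_n+u_{n-1}$ and

$$a_n(t)=1+\delta_2\cos(hn-\Omega t),\qquad V(u)=\frac1{d_0}-\frac1{\sqrt{d_0^2+u^2}}.$$

Put $\delta_1=d_0^{-3}$, $\omega_1^2=1-\delta_1$ and $\delta=\delta_1\delta_2$. We assume $0<\delta_1<1$, $0<\delta_2<1$, $\kappa>0$ and $\Omega>0$. An isolated unmodulated cantilever has frequency $1$ at small amplitude and $\omega_1$ at large amplitude. The physical values in Ref. [1] are

$$\kappa=0.0052,\qquad\delta_1=0.1067,\qquad\delta_2=0.6996.\tag{2}$$

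A *breather* is a nonzero time-periodic solution with values in $\ell^2(\mathbb Z)$. Its period is a multiple $T=qT_m$ of $T_m=2\pi/\Omega$ [1]. Its *multipliers* form the spectrum of the linearized period map on $\ell^2\times\ell^2$. It is *spectrally stable* if they all lie on the unit circle, and *unstable* otherwise.

A *class* $\mathcal C$ is the space of real $T$-periodic functions with none, one or both of the following restrictions:

- antiperiodicity, $u(t+T/2)=-u(t)$, allowed when $q$ is even;
- a reflection, $u(2t_0-t)=\pm u(t)$ with $t_0=0$ or $T_m/2$, allowed when $h=0$.

A breather belongs to $\mathcal C$ if every $u_n$ does. We call it *in-phase* if it is even about $t=0$. We call it *shifted* if it is odd about $0$ (for odd $q$), or antiperiodic and even about $T_m/2$ (for even $q$). For $q=1,2$, the shifted breathers are the in-quadrature breathers of Ref. [1].

## III. The modulated phonon band

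Let $0\le\nu_1\le\nu_2\le\cdots$ be the frequencies of the harmonics in $\mathcal C$, so that the $\nu_i^2$ are the eigenvalues of $-\partial_t^2$ with multiplicity. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues in $\mathcal C$ of

$$H=\partial_t^2+1+\delta\cos\Omega t .$$

Our nonresonance condition is

$$\mu_j>0>\mu_{j+1}+4\kappa\quad\text{for some }j\ge1.\tag{G}$$

For $h=0$, the linearization of (1) at rest has spectrum $\bigcup_i[\mu_i,\mu_i+4\kappa]$. Thus (G) says that no phonon belongs to $\mathcal C$, and that the spectrum is not entirely negative.

Let $\rho(\sigma)$ be the rotation number of $\ddot\xi+Q\xi=0$ with $Q=\sigma+\delta\cos\Omega t$. It equals $\pi$ times the mean number of zeros per unit time. It is continuous in $(\sigma,\delta)$ and nondecreasing in $\sigma$. Where it is positive, it is constant only on instability intervals [18,19]. For $h=0$, the modulated phonon band is $[\rho(1),\rho(1+4\kappa)]$.

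**Lemma 1.**

(a) *$\rho(1-\mu_i)=\nu_i$. Hence (G) holds if $\nu_j<\rho(1)$ and $\rho(1+4\kappa)<\nu_{j+1}$.*

(b) *For $\sigma>\delta$, with a bar denoting the time average,*

$$|\rho(\sigma)-\sqrt\sigma|\le\frac{\delta}{\pi\sqrt\sigma},\qquad\Big|\rho(\sigma)-\overline{\sqrt Q}\Big|\le\frac{\Omega}{4\pi}\ln\frac{\sigma+\delta}{\sigma-\delta}.$$

(c) *If $\Omega=n\omega$ with an integer $n\ge2$, and $\omega^2<1-\delta/2$, then $\rho(1)>\omega$.*

*Proof.* (a) The number $\rho(1-\mu_i)$ lies in $(\pi/T)\mathbb Z$, depends continuously on $\delta$, and equals $\nu_i$ at $\delta=0$.

(b) Define Prüfer angles by $\tan\theta=\sqrt\sigma\,\xi/\dot\xi$ and by $\tan\theta=\sqrt Q\,\xi/\dot\xi$. They satisfy, respectively,

$$\dot\theta=\sqrt\sigma+\frac{\delta\cos\Omega t}{\sqrt\sigma}\sin^2\theta,\qquad\dot\theta=\sqrt Q+\frac{\dot Q}{4Q}\sin2\theta .$$

Averaging gives the two bounds.

(c) For $n=2$, use the trial space spanned by $\cos\omega t,\sin\omega t$ in the antiperiodic class. For $n\ge3$, add the constant function and use the $2\pi/\omega$-periodic class. On these spaces $H\ge1-\omega^2-\delta/2>0$. So both eigenvalues with $\nu_i=\omega$ are positive, and $\sigma=1$ lies beyond the interval on which $\rho=\omega$. ∎

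## IV. Breathers with space-time modulation

### A. A necessary and sufficient condition

**Theorem 1.** *Let $\mathcal C$ satisfy (G), and put $\omega_b=\nu_j$. For every real $h$ allowed by $\mathcal C$, Eq. (1) has a breather in $\mathcal C$ if and only if*

$$\omega_b>\omega_1 .$$

*Every such breather satisfies $|u_n(t)|\le Ce^{-\alpha|n|}$ for some $C,\alpha>0$. When they exist, one of them, the ground state, minimizes among them the functional*

$$\Phi(u)=\sum_n\int_0^T\Big[-\tfrac12\dot u_n^2+\tfrac12\omega_1^2u_n^2+\tfrac\kappa2(u_{n+1}-u_n)^2+a_nV(u_n)\Big]dt .$$

The proof is in Appendix A. The wave number $h$ need not be commensurate with $2\pi$.

**Corollary 1.** *Let $\omega_b/\Omega=p/q$ in lowest terms, and suppose that*

$$\omega_1<\omega_b<\rho(1),\qquad\rho(1+4\kappa)<(1+1/p)\,\omega_b.\tag{3}$$

*Then for every $h$ there is a breather of period $T=qT_m=2\pi p/\omega_b$. For $h=0$ there are an in-phase and a shifted breather, and they are not related by sign changes, time reversal or lattice and period translations. If also $(1-1/p)\omega_b\le\omega_1$, then $T$ is the minimal period.*

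*Proof.* All frequencies are multiples of $\omega_b/p$. The frequency $\omega_b$ occurs in the unrestricted class and in the in-phase and shifted classes, both taken antiperiodic when $q$ is even. Lemma 1(a) and Theorem 1 give the breathers.

Suppose the two symmetric breathers were related. For odd $q$, one function would be even about $0$ and odd about some $lT_m$. It would change sign under a shift by $2lT_m$, hence under a shift by $2lT$, so it would vanish. For even $q$, it would have a period $(2l+1)T_m$, hence the period $(2l+1)T/2$, which contradicts antiperiodicity.

A shorter period has the form $T/r$ with $r>1$ dividing $q$. The corresponding class satisfies (G) and does not contain the frequency $\omega_b$. Its $\nu_j$ is therefore at most $(1-1/p)\omega_b\le\omega_1$, and Theorem 1 excludes breathers in it. ∎

### B. The physical parameters

For the values (2), we have $0.0746<\delta<0.075$ and $0.945<\omega_1<0.946$. Condition (3) holds in the following cases.

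1. **All ratios with $p\le10$, for $\omega_1<\omega_b\le0.976$.** The first bound in Lemma 1(b) gives $\rho(1)>0.976$ and $\rho(1+4\kappa)<1.035<1.1\,\omega_1$, for every $\Omega$.
2. **$\omega_b=0.98$ and $\Omega=n_T\omega_b$, for every $n_T\ge2$.** Use Lemma 1(c) and the preceding upper bound.
3. **$\omega_b=0.98$ and $\Omega=\omega_b/n_T$, for $1\le n_T\le32$.** Taylor's formula and the second bound in Lemma 1(b) give $\rho(1)>0.999-0.012\,\Omega$ and $\rho(1+4\kappa)<1.0101+0.012\,\Omega$. Thus (3) holds for $0.0305\le\Omega\le0.98$, and $0.98/32>0.0306$.

The third range matches the computations of Ref. [1], where an extended background appears beyond about $n_T=32$.

For $\Omega=2\omega_b$, the antiperiodic in-phase class has $\mu_1\ge1+\delta/2-\omega_b^2$ and $\mu_2\le1+\delta-9\omega_b^2$. In-phase period-doubled breathers therefore exist for all $\omega_1^2<\omega_b^2<1+\delta/2$. This interval contains the whole unmodulated phonon band.

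In Theorem 1, $\omega_b$ is defined through the class, but it also reflects the actual motion. Put $r=\delta_1(1+\delta_2)/2+2\kappa$. Since $0<V'(u)/u\le\delta_1$, Eq. (1) bounds the $L^2$ norm of $(\partial_t^2+\omega_1^2+r)u$ by $r$ times that of $u$. For the values (2), with $\omega_b=0.98=2\Omega$, the harmonic $\omega_b$ consequently carries more than 98% of the squared norm.

## V. Stability of Floquet breathers

### A. Ground states

**Theorem 2.** *Let $u$ be a ground state from Theorem 1, in a class with no reflection imposed. Then either $1$ is an eigenvalue of its linearized period map, or $u$ has a real multiplier greater than $1$.*

This holds for every coupling, modulation and frequency ratio covered by Theorem 1. The proof is in Appendix B. Nondegenerate stable breathers must therefore be sought above the lowest level of $\Phi$.

### B. Stable breathers and the alternating rule

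**Theorem 3.** *Let $h=0$, $\omega_1<\omega_b<1$ and $\omega_b/\Omega=p/q$ in lowest terms, with $2p/\omega_b\notin\mathbb Z$. There is $\varepsilon>0$ such that the following holds for $0<\delta_2,\kappa<\varepsilon$. All the breathers named are close to one cantilever oscillating freely at frequency $\omega_b$.*

(a) *There is a spectrally stable breather of period $qT_m$.*

(b) *If $\Omega=2k\omega_b$, the in-phase breather is spectrally stable for odd $k$ and unstable for even $k$. The shifted breather has the opposite stability.*

(c) *If $\Omega=\omega_b$, the in-phase breather is unstable and the in-quadrature breather is spectrally stable.*

The amplitude is unrestricted, since it tends to infinity as $\omega_b\downarrow\omega_1$. The proof is in Appendix C.

Among even $n_T\le10$, part (b) gives instability exactly at $n_T=4,8$, as reported in Ref. [1]. Part (c) agrees with their frequency scans for equal-period breathers. Those computations use $\delta_2\approx0.7$, which we do not claim is below $\varepsilon$.

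### C. Period doubling at finite modulation depth

**Theorem 4.** *Let $h=0$, $\Omega=2\omega_b$, $\delta_1\le4/5$, $0<\delta_2<1$ and $\omega_1<\omega_b<\rho(1)<2\omega_b$. For small $\kappa$ there are an in-phase and an in-quadrature breather, each continued from one excited site.*

*The in-quadrature breather has a real multiplier greater than $1$. At $\kappa=0$, the excited site of the in-phase breather is elliptic, with a rotation number $\rho_{\rm int}\in(0,\omega_b)$. The in-phase breather is spectrally stable for small $\kappa$ provided that $\rho_{\rm int}+\rho(1)\ne\Omega$.*

The proof is in Appendix D. The hypotheses include the values of $\delta_1,\delta_2$ in (2) at $\omega_b=0.98$. The excluded equality is the collision between the internal mode and the phonons seen in Ref. [1].

## VI. Conclusions

Under the nonresonance condition (G), Floquet breathers exist exactly when $\omega_b>\omega_1$. This supplies the sufficiency missing from the commensurability condition of Ref. [1], on the infinite lattice, at the physical parameters, and with space-time modulation. Ground states are unstable unless degenerate. At weak coupling and modulation, stable breathers exist at every nonresonant ratio, and the even resonances obey an alternating rule.

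Several questions remain open. Theorem 1 says nothing when (G) fails, and it does not concern traveling breathers. The thresholds in Theorems 3 and 4 are not explicit. For ratios other than those in Theorem 3(b,c), we prove that a stable breather exists but do not identify its phase.

## Appendix A: Proof of Theorem 1

### A.1 Variational setting

Write $\langle u,v\rangle=\sum_n\int_0^Tu_nv_n\,dt$ and $L[u]=\langle Lu,u\rangle$. Let $X$ be the Hilbert space of sequences in $\mathcal C$ with finite norm $\|u\|^2=\langle u,u\rangle+\langle\dot u,\dot u\rangle$. This norm controls $\sup|u_n(t)|$, and weak convergence implies uniform convergence at each site.

Put $G(u)=\delta_1u^2/2-V(u)$, $g=G'$ and

$$\gamma(u)=g(u)/u=\delta_1-(d_0^2+u^2)^{-3/2}.$$

The function $\gamma$ increases strictly with $u^2$, from $0$ to $\delta_1$. Hence $G$ is convex in $u$ and strictly convex in $u^2$. Also $g'>\gamma$ for $u\ne0$, and $0\le G\le ug/2\le Cu^4$. Define

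$$A=\partial_t^2+1+\delta\cos(hn-\Omega t)-\kappa\Delta,\qquad A_u=A-a\gamma(u),$$

$$A_\infty=A-\delta_1a=\partial_t^2+\omega_1^2-\kappa\Delta .$$

Then $A_\infty<A_u\le A$, Eq. (1) reads $A_uu=0$, and

$$\Phi(u)=\tfrac12A[u]-\langle a,G(u)\rangle .$$

The functional is $C^2$. Its critical points solve (1), because the equation preserves $\mathcal C$. It is invariant under the isometry $(Su)_n(t)=u_{n+1}(t+h/\Omega)$.

Let $Y^+$ consist of the $u\in X$ for which each $u_n(t+hn/\Omega)$ lies in the span of the first $j$ eigenfunctions of $H$. Let $Y^-$ consist of those for which each is $L^2$-orthogonal to that span. Both spaces are $S$-invariant, and $X=Y^+\oplus Y^-$. Since $0\le-\Delta\le4$, condition (G) gives $b>0$ such that

$$A[v]\ge b\|v\|^2\ \ (v\in Y^+),\qquad A[w]\le-b\|w\|^2\ \ (w\in Y^-).\tag{A1}$$

Pairing $A(v+w)$ with $v-w$ shows that the self-adjoint operator $A$ has a bounded inverse in $L^2$. Finally, $H\ge\partial_t^2+\omega_1^2$, so min–max and (G) give

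$$\nu_{j+1}^2>\omega_1^2+4\kappa.\tag{A2}$$

### A.2 Necessity

Suppose $\nu_j\le\omega_1$. Let $F$ consist of the sequences whose components lie in the span of the first $j$ harmonics. By (A2), $\nu_j<\nu_{j+1}$, so this span is invariant under time shifts when no reflection is imposed.

On this span $H\ge0$, whereas $H<0$ on the $j$-codimensional space defining $Y^-$. The two spaces are thus complementary, identically at all sites up to time shifts, and $X=F\oplus Y^-$.

For $0\neq f\in F$ we have $A_u[f]>A_\infty[f]\ge0$. If $A_uu=0$ and $u=f+w$, then

$$0=\langle A_uu,f-w\rangle=A_u[f]-A_u[w].$$

With (A1), this forces $f=w=0$.

### A.3 A negative direction at large amplitude

From now on let $\nu_j>\omega_1$. We claim that some $v\in Y^+$ satisfies

$$A_\infty[v+w]<0\quad\text{for all }w\in Y^-.\tag{A3}$$

Pass to the variables $u_n(t+hn/\Omega)$ and take the Fourier transform in $n$, with wave number $\vartheta$. The fibers of $Y^\pm$ do not depend on $\vartheta$. The fiber of $A_\infty$ multiplies $e^{i\nu t}$ by

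$$\omega_1^2-\nu^2+2\kappa\big(1-\cos(\vartheta-\nu h/\Omega)\big).$$

At $\vartheta=\nu_jh/\Omega$ this is negative for $\nu=\nu_j$. By (A2), it is also negative for every harmonic of index greater than $j$. The fiber is therefore negative definite on a subspace of codimension at most $j-1$.

Maximizing the fiber form over $Y^-$ leaves a $j\times j$ Hermitian form, continuous in $\vartheta$. At the chosen $\vartheta$ it cannot be nonnegative, since the fiber would then be nonnegative on a $j$-dimensional space. A wave packet concentrated near this $\vartheta$ has negative reduced form. Its real or imaginary part satisfies (A3).

### A.4 Reduction

By (A1) and the convexity of $G$, the functional $\Phi$ is uniformly concave along $Y^-$. Thus $w\mapsto\Phi(v+w)$ has a unique maximizer $w(v)$, which is $C^1$. Since $\Phi'$ is Lipschitz, $\|w(v)\|\le C\|v\|$.

The function $\varphi(v)=\Phi(v+w(v))$ is $C^2$ on $Y^+$, and its critical points correspond to those of $\Phi$. Moreover,

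$$\varphi(v)\ge\Phi(v)\ge\tfrac b2\|v\|^2-C\sup|v_n(t)|^2\,\|v\|^2.\tag{A4}$$

Convexity of $G$ in $u^2$ gives

$$\Phi(z)\le\Phi(u)+\tfrac12\big(A_u[z]-A_u[u]\big),$$

strictly unless $z^2\equiv u^2$. Take $u=v+w(v)$ and $z=su+w$ with $w\in Y^-$. Then $\langle A_uu,w\rangle=0$, $A_u[u]=\varphi'(v)v$ and $A_u[w]\le-b\|w\|^2$. Hence

$$\varphi(sv)\le\varphi(v)+\tfrac12(s^2-1)\,\varphi'(v)v\qquad(s\ge0).\tag{A5}$$

If $v\ne0$ is critical, the inequality is strict for $s\ne1$.

Next, (A3) implies $\varphi(sv)<0$ for large $s$. Indeed, along any sequence $s_k\to\infty$, a subsequence of $w(s_kv)/s_k$ converges weakly to some $w$. The form $A[v+\cdot\,]$ is concave on $Y^-$, and $G(sy)/s^2\to\delta_1y^2/2$. Weak upper semicontinuity and Fatou's lemma give

$$\limsup\varphi(s_kv)/s_k^2\le\tfrac12A_\infty[v+w]<0 .$$

Every nonzero critical point $v$ also satisfies (A3), because $A_\infty[u+w]<A_u[u+w]=A_u[w]\le0$.

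### A.5 Existence

Let $c$ be the infimum of $\max\varphi$ over paths from $0$ to $\{\varphi<0\}$. Such paths exist, and (A4) gives $c>0$. The mountain-pass theorem in Cerami's form [20] provides $v_k$ with

$$\varphi(v_k)\to c,\qquad(1+\|v_k\|)\,\varphi'(v_k)\to0 .$$

Put $u_k=v_k+w(v_k)$. Suppose $\|v_k\|\to\infty$, and let $y_k=v_k/\|v_k\|$. Up to a subsequence, there are two cases.

*Case 1: $y_k\to0$ uniformly in $n$ and $t$.* For fixed $R$, (A4) gives $\varphi(Ry_k)\ge bR^2/2-o(1)$, while (A5) gives $\varphi(Ry_k)\le c+o(1)$. This is impossible for large $R$.

*Case 2: $y_k$ does not tend to zero uniformly.* After applying powers of $S$, we have $z_k=u_k/\|v_k\|\rightharpoonup z\ne0$. Where $z\neq0$ we have $|u_k|\to\infty$, so $\gamma(u_k)z_k\to\delta_1z$ pointwise and boundedly. Testing $\Phi'(u_k)\to0$ on finitely many sites gives $A_\infty z=0$. A nonzero time-Fourier coefficient of $z$ would be an $\ell^2$ eigenvector of $\Delta$, and none exists.

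Thus $u_k$ is bounded. Moreover,

$$\big\langle a,\tfrac12u_kg(u_k)-G(u_k)\big\rangle=\Phi(u_k)-\tfrac12\Phi'(u_k)u_k\to c>0 .$$

The integrand lies between $0$ and $Cu_k^4$, so $u_k$ does not tend to zero uniformly. After applying powers of $S$, a subsequence converges weakly to a nonzero critical point $u$. Fatou's lemma gives $\Phi(u)\le c$.

Conversely, by Sec. A.4, the ray through any nonzero critical point of $\varphi$ is an admissible path that attains its maximum at that point. Every breather therefore has $\Phi\ge c$, and $u$ is a ground state.

### A.6 Localization

Let $e_n=\exp(\alpha\min(|n|,N))$. The operator $eAe^{-1}-A$ has $L^2$ norm at most $2\kappa(e^\alpha-1)$. For small $\alpha$, the inverse of $eAe^{-1}$ is therefore bounded uniformly in $N$. From $Au=a\gamma(u)u$ we get

$$\|eu\|_{L^2}\le C\|a\gamma(u)\,eu\|_{L^2}.$$

Since $\gamma(u_n)\to0$ uniformly as $|n|\to\infty$, all but finitely many sites can be absorbed on the left. Letting $N\to\infty$ gives exponential decay in $L^2$. Equation (1) gives the same decay for $\ddot u_n$, and hence uniform decay. ∎

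## Appendix B: Proof of Theorem 2

Write $u=v+w(v)$. The linearization is $B=A-W$, where $W=ag'(u)\ge0$. Since $W\to0$ as $|n|\to\infty$, it is compact relative to $A$. The reduced Hessian is

$$\varphi''(v)[e]=\max_{w\in Y^-}B[e+w].$$

**The Hessian has exactly one negative direction.** For every $w\in Y^-$,

$$B[u+w]=A_u[w]-\big\langle a(g'(u)-\gamma(u)),(u+w)^2\big\rangle<0,$$

so $\varphi''(v)[v]<0$. Suppose there were a negative two-dimensional subspace. It contains a nonzero $e$ orthogonal to $v$ for $\varphi''(v)$, so the Hessian is negative definite on the plane spanned by $v$ and $e$. Then $\varphi<c$ on a punctured neighborhood of $v$ in that plane. Detouring the ray around $v$ gives an admissible path with maximum below $c$, a contradiction.

**Parity.** Put $B_\lambda=B+2\lambda\partial_t+\lambda^2$, and define $A_\lambda$ in the same way. If $e^{\lambda T}$ is not a multiplier, variation of constants shows that $B_\lambda$ is invertible.

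Assume both alternatives of the theorem fail. Then $B_\lambda$ is invertible for $\lambda>0$. It is also invertible for $\lambda=0$, being injective and Fredholm of index zero.

Hence $A_\lambda=B_\lambda+W$ is Fredholm of index zero. Its kernel is finite dimensional and $S$-invariant. Since $S$ is unitary and $S^n\to0$ weakly, the kernel is trivial.

The operators $K_\lambda=WA_\lambda^{-1}$ are therefore compact and continuous in $\lambda\ge0$, and $I-K_\lambda$ is invertible. Also $K_\lambda\to0$ as $\lambda\to\infty$, because $\|(\partial_t+\lambda)^{-2}\|\le\lambda^{-2}$. The Leray–Schauder degree of $I-K_0$ is thus $+1$.

This degree also equals $(-1)^m$, where $m$ counts the eigenvalues of $K_0$ greater than $1$. They are semisimple, being those of the self-adjoint operator $W^{1/2}A^{-1}W^{1/2}$. So

$$m=\sum_{0<s<1}\dim\ker(A-sW).$$

Consider the forms $e\mapsto\max_w(A-sW)[e+w]$ on $Y^+$. They are compact perturbations of the positive definite form at $s=0$, and their kernels correspond to $\ker(A-sW)$. For $0\neq z\in\ker(A-sW)$, the derivative in $s$ is $-W[z]$, which is negative because $A$ is invertible. All crossings are therefore downward, and $m$ is the number of negative directions of $\varphi''(v)$. Thus $m=1$ and the degree is $-1$, a contradiction. ∎

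## Appendix C: Proof of Theorem 3

### C.1 The reduced action

Let $P(u)=\omega_1^2u^2/2+V(u)$. The quarter period of $\ddot U+P'(U)=0$ at amplitude $\alpha$ is

$$\int_0^1\Big(2\int_s^1x\,\frac{P'(\alpha x)}{\alpha x}\,dx\Big)^{-1/2}ds .$$

Since $P'(u)/u$ decreases from $1$ to $\omega_1^2$, the frequency decreases from $1$ to $\omega_1$, with nonzero derivative for $\alpha>0$. In particular, the action $I(\omega)$ satisfies $I'(\omega)<0$.

Let $U$ be the orbit of frequency $\omega_b$ with a maximum at $t=0$, and put $T_b=2\pi/\omega_b$. Let $u^0$ equal $U$ at site $0$ and vanish elsewhere. At $\delta_2=\kappa=0$, the kernel of the linearization $B$ on $T$-periodic sequences is spanned by $y=\dot u^0$. This follows from $I'\neq0$ and $e^{iT}\ne1$.

Let $\Phi_\psi$ be $\Phi$ with $a(t)$ replaced by $a(t+\psi)$. For small $\delta_2$ and $\kappa$, the implicit function theorem gives a locally unique smooth solution $(u,\beta)$ of

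$$\Phi_\psi'(u)=\beta y,\qquad\langle u-u^0,y\rangle=0,$$

uniformly in $\psi$. Define the $T_m$-periodic function $R(\psi)=\Phi_\psi(u)$. Since $\Phi_\psi(u)=\Phi_0(u(\cdot-\psi))$,

$$R'=-\beta\langle y,\dot u\rangle,\qquad\langle y,\dot u\rangle>0 .$$

Critical points of $R$ therefore give breathers.

### C.2 Maxima are stable and nondegenerate minima are unstable

At $\delta_2=\kappa=0$, the multipliers are a double $1$ and the infinitely degenerate pair $e^{\pm iT}\ne\pm1$. The Krein form is uniformly definite on each of the latter two spectral subspaces. This persists under small perturbations. The period map preserves the form, so these parts of the spectrum stay on the unit circle [4]. It remains to locate the two multipliers near $1$.

At a critical point of $R$ and for small complex $\lambda$, solve the invertible bordered system

$$B_\lambda\eta_\lambda=D(\lambda)\,y,\qquad\langle\eta_\lambda,y\rangle=1,$$

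with the pairing extended bilinearly. The multipliers near $1$ are the numbers $e^{\lambda T}$ with $D(\lambda)=0$. The function $D$ is analytic and real for real $\lambda$. It is even, because the transpose of $B_\lambda$ is $B_{-\lambda}$.

Differentiating the equation in $\psi$ and in $t$ gives $B(\partial_\psi u-\dot u)=\beta'y$. Hence $\beta'=-\langle\dot u,y\rangle D(0)$, and

$$R''=\langle\dot u,y\rangle^2D(0).\tag{C1}$$

We now expand $D$ at $\delta_2=\kappa=0$, as in the energy criterion of Ref. [21]. Write $U=\tilde U(\omega t;\omega)$ and $\eta_\lambda=(y+\lambda\eta_1+\cdots)/\langle y,y\rangle$. The equation $B\eta_1=-2\dot y$ has the solution $\eta_1=\omega\partial_\omega\tilde U$, modulo $y$. At order $\lambda^2$,

$$\langle y,y\rangle^2D(\lambda)=\lambda^2\big(\langle y,y\rangle+2\langle\dot\eta_1,y\rangle\big)+O(\lambda^4)=2\pi p\,\omega_bI'(\omega_b)\lambda^2+O(\lambda^4).$$

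The coefficient is negative. For small parameters, $D$ therefore has a unique small zero in the variable $\lambda^2$. This zero is real and, by (C1), has the sign of $R''$.

The breather is thus spectrally stable if $R''\le0$ and unstable if $R''>0$. The periodic function $R$ attains a maximum, which proves (a).

### C.3 Signs of the resonant coefficients

**Lemma 2.** *At every amplitude, the coefficients in $V(U(t))=c_0+\sum_{k\ge1}c_k\cos2k\omega_bt$ satisfy $(-1)^{k+1}c_k>0$.*

*Proof.* Measure time from a zero of $U$. Let $E$ be the energy, and put $x=U^2$ and

$$\Pi(x)=\tfrac12\omega_1^2x+d_0^{-1}-(d_0^2+x)^{-1/2}.$$

This function maps the upper half-plane $\mathbb H$ into itself. Using principal roots, continue the time function to $\mathbb H$:

$$\tau(x)=\int_0^x\frac{ds}{2\sqrt s\,\sqrt{2(E-\Pi(s))}} .$$

Since $\arg s\in(0,\pi)$ and $\arg(E-\Pi)\in(-\pi,0)$, we have $\operatorname{Re}\tau'>0$. As $\mathbb H$ is convex, $\tau$ is injective.

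The map extends continuously to the real axis. Also $\operatorname{Im}\tau\to+\infty$ as $x\to\infty$, because $\tau'=i/(2\omega_1x)+O(|x|^{-2})$. With $\alpha$ the amplitude, the real axis is mapped as follows:

- $[0,\alpha^2]$ goes onto $[0,T_b/4]$;
- $[\alpha^2,\infty)$ goes onto $T_b/4+i[0,\infty)$;
- the negative axis goes into $\operatorname{Re}\tau\le0$, since $\operatorname{Re}\tau'\ge0$ there.

The boundary of $\tau(\mathbb H)$ therefore misses the half-strip

$$\Sigma=\{0<\operatorname{Re}t<T_b/4,\ \operatorname{Im}t>0\}.$$

Since $\tau(\mathbb H)$ meets $\Sigma$, it contains $\Sigma$. It follows that $V(U(t))$ continues analytically to a map from $\Sigma$ into $\mathbb H$.

The variable $\zeta=\sin^2\omega_bt$ maps $\Sigma$ conformally onto $\mathbb H$. Thus $V(U)=f(\zeta)$ with $f:\mathbb H\to\mathbb H$. The function $f$ has real, continuous, bounded boundary values on $[0,\infty)$. It is analytic near $0$, because $V(U(t))$ is even and analytic there. The Nevanlinna representation [22] gives

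$$f(\zeta)=\alpha_0+\alpha_1\zeta+\int_{r\le-r_0}\Big(\frac1{r-\zeta}-\frac r{1+r^2}\Big)dm(r),$$

with $\alpha_1\ge0$, $r_0>0$ and a nonnegative measure $m$. We have $m\ne0$, because $f$ is bounded and nonconstant on $[0,\infty)$.

For $r<0$,

$$\frac1{r-\sin^2\theta}=\frac{-2}{1+2|r|-\cos2\theta}.$$

This is a negative multiple of a Poisson kernel, so all its coefficients of $\cos2k\theta$ are negative. The term $\alpha_1\sin^2\theta$ contributes with the same sign at $k=1$. Moving the time origin back to the maximum of $U$ multiplies the $k$th coefficient by $(-1)^k$. ∎

### C.4 The case $\Omega=2k\omega_b$

At $\delta_2=0$, the function $R$ is constant for every $\kappa$. Hence, in $C^2$,

$$R(\psi)=\text{const}+\delta_2\Big[\tfrac T2c_k\cos\Omega\psi+O(\delta_2+\kappa)\Big].$$

By uniqueness in Sec. C.1, $R$ is even, and the solutions are antiperiodic. The critical points $\psi=0$ and $\psi=T_m/2$ give the in-phase and shifted breathers. Both are nondegenerate, and Lemma 2 shows that $\psi=0$ is the maximum exactly for odd $k$. This proves (b).

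### C.5 The case $\Omega=\omega_b$

At $\delta_2=0$, uniqueness gives $u(t+T_b/2)=-u(t)$ for all small $\kappa$. The term of $R$ linear in $\delta_2$ therefore vanishes.

Put $F_c=\cos(\omega_bt)V'(U)$ and $F_s=\sin(\omega_bt)V'(U)$. Both have period $T_b/2$, and $B=\partial_t^2+P''(U)$ is invertible on functions of that period. Define $b_c=\langle F_c,B^{-1}F_c\rangle$ and $b_s=\langle F_s,B^{-1}F_s\rangle$. The cross term vanishes by parity, so

$$R=\text{const}-\tfrac12\delta_2^2\big[b_c\cos^2\Omega\psi+b_s\sin^2\Omega\psi+O(\delta_2+\kappa)\big].$$

On $J=[0,T_b/4]$, the function $F_s$ satisfies Dirichlet conditions, and $F_c\ge0$ satisfies Neumann conditions.

The solution $\chi=-\dot U$ of $B\chi=0$ is positive on $(0,T_b/4]$, with $\chi(0)=\dot\chi(T_b/4)=0$. It is the principal eigenfunction for these mixed conditions. So $B$ is negative definite under Dirichlet conditions, and $b_s<0$.

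Let $Bx=0$ with $x(0)=1$ and $\dot x(0)=0$. Since $P''(U)<P'(U)/U$, Sturm comparison with $U$ gives $x>0$ on $J$. The Neumann Green function is

$$\frac{x(\min(t,s))\,\chi(\max(t,s))}{P'(U(0))},$$

which is positive inside $J\times J$. Hence $b_c>0$.

The reflections $u(t)\mapsto u(-t)$ and $u(t)\mapsto-u(T_b/2-t)$ fix $u^0$. By uniqueness, $\psi=0$ and $\psi=-T_b/4$ are critical, and they give the in-phase and in-quadrature breathers. The first is a nondegenerate minimum and the second a nondegenerate maximum. This proves (c). ∎

## Appendix D: Proof of Theorem 4

**Uncoupled orbits.** Let $J=[0,T_m/2]$, and solve $\ddot U+\omega_1^2U+aV'(U)=0$ with data $(\alpha,0)$, $\alpha>0$. The first zero of $U$ depends continuously on $\alpha$. For small $\alpha$ it lies before $T_m/2$, because $\rho(1)>\omega_b$. As $\alpha\to\infty$ it tends to $\pi/(2\omega_1)>T_m/2$, because $V'$ is bounded.

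Some $\alpha$ therefore places this zero at $T_m/2$, and reflection gives an in-phase orbit. The data $(0,\alpha)$ and the first zero of $\dot U$ give an in-quadrature orbit in the same way. In both cases $U$ is positive and strictly monotone inside $J$.

**Their stability.** The linearization is $B=\partial_t^2+Q$, where $Q=\omega_1^2+aV''(U)$ is even and $T_m$-periodic. Its first instability interval is bounded by the principal eigenvalues $e_{ND}$ and $e_{DN}$ on $J$ [18]. The subscripts give the Neumann or Dirichlet conditions at the two ends. Inside $J$ we have $\dot a<0$, and so

$$BU=a\big(V''(U)-V'(U)/U\big)U<0,\qquad B\dot U=-\dot aV'(U)>0 .$$

Pairing these identities with the positive principal eigenfunctions gives the following signs.

- *In quadrature*, $U$ satisfies DN and $\dot U>0$ satisfies ND. Thus $e_{DN}<0<e_{ND}$, and the orbit is hyperbolic.
- *In phase*, $U$ satisfies ND and $-\dot U>0$ satisfies DN. Thus both eigenvalues are negative.

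Since $\min V''=-2(2/5)^{5/2}\delta_1>-0.21\,\delta_1$, the top periodic eigenvalue is at least $\overline Q\ge1-1.21\,\delta_1>0$. The in-phase orbit therefore lies inside the first stability interval. It is elliptic, with $0<\rho_{\rm int}<\omega_b$.

**Weak coupling.** For both orbits, $B$ is invertible on $T_m$-antiperiodic functions. So is $H$, since $\omega_b<\rho(1)<2\omega_b$. The implicit function theorem continues both one-site solutions to small $\kappa$, with their symmetries.

The simple hyperbolic multiplier of the in-quadrature orbit persists. It is negative over $T_m$, and its square is a multiplier greater than $1$ over the breather period.

For the in-phase orbit, the multipliers over $T_m$ at $\kappa=0$ are $e^{\pm i\rho_{\rm int}T_m}$ and $e^{\pm i\rho(1)T_m}$, where

$$0<\rho_{\rm int}T_m<\pi<\rho(1)T_m<2\pi .$$

These four numbers are distinct unless $\rho_{\rm int}+\rho(1)=\Omega$. When they are distinct, each has a uniformly definite Krein form. The spectrum then stays on the unit circle, as in Sec. C.2. ∎

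## References

1. M. Kimura, J. F. R. Archilla, Y. Doi and V. J. Sánchez-Morcillo, "Floquet breathers in a modulated nonlinear lattice," arXiv:2511.13028.
2. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
3. S. Aubry, Physica D **103**, 201 (1997).
4. R. S. MacKay and J.-A. Sepulchre, Physica D **119**, 148 (1998).
5. C. Chong, D. E. Pelinovsky and G. Schneider, arXiv:2405.15621.
6. D. Hennig, arXiv:2302.09869.
7. I. V. Barashenkov, M. M. Bogdan and V. I. Korobov, Europhys. Lett. **15**, 113 (1991).
8. H. Susanto, Q. E. Hoq and P. G. Kevrekidis, arXiv:nlin/0605007.
9. M. Syafwan, H. Susanto and S. M. Cox, arXiv:0907.5564.
10. A. Pankov, J. Math. Anal. Appl. **371**, 254 (2010).
11. Z. Zhou and J. Yu, J. Differential Equations **249**, 1199 (2010).
12. H. Amann, Math. Z. **169**, 127 (1979).
13. A. Szulkin and T. Weth, J. Funct. Anal. **257**, 3802 (2009).
14. L. Jeanjean, Proc. Roy. Soc. Edinburgh A **129**, 787 (1999).
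15. S. Bolotin and D. Treschev, "Hill's formula," arXiv:1006.1532.
16. J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).
17. T. Ahn, R. S. MacKay and J.-A. Sepulchre, Nonlinear Dyn. **25**, 157 (2001).
18. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
19. R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).
20. I. Ekeland, *Convexity Methods in Hamiltonian Mechanics* (Springer, 1990), Chap. IV.
21. P. G. Kevrekidis, J. Cuevas-Maraver and D. E. Pelinovsky, arXiv:1604.06956.
22. W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974).
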